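\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short convergence proof for Darcy's law with growth]
{A Short Convergence Proof for a Variational Scheme for Darcy's Law with Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobs, Kim and Tong approximated Darcy's law with pressure dependent growth by a
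variant of the JKO scheme, and proved that the scheme converges. We give a short,
self-contained proof of their theorem. One pointwise inequality between
$c$-transforms yields both a comparison principle and an $L^1$ estimate. The first
is applied to a truncated parabola and the second to translates of the discrete
solution. The estimate also controls the source term, so the argument covers
nonsmooth energies and nonlinear growth rates together.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time discretization of the system
\[
\rho_t-\nabla\cdot(\rho\nabla p)=\rho\,G(p,x),\qquad p\in\partial s(\rho)
\qquad\text{in } Q:=\R^d\times[0,T], \tag{$P$}
\]
with $\rho(\cdot,0)=\rho_0$. In mechanical models of tumors, $\rho$ is a cell
density, $p$ is a pressure, and the growth rate $G$ falls as the pressure rises.
The two unknowns are coupled through the convex energy $E(\rho)=\int s(\rho)\,dx$.
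The standard examples are the powers $\rho^m/(m-1)$ with $m>1$, and the
incompressible energy $s_\infty$, equal to $0$ on $[0,1]$ and to $+\infty$
elsewhere (see \cite{PQV}).

Jacobs, Kim and Tong \cite{JKT} adapted the JKO scheme \cite{JKO} to $(P)$ by
making the created mass an unknown of each minimization. Their main result
\cite[Theorems 1.1 and 1.2]{JKT} is that the scheme converges if $s$ is $C^1$, if
$G$ is affine in the pressure, or if $s=s_\infty$. Theirs is the only proof we
know. It selects minimal pressures and compares them by perturbing $G$, and it
confines the support with barriers built from a nonlinear ODE. Compactness comes
from the $BV$ inequality of \cite{DMSV}, approximation of the data by $BV$
functions, displacement convexity, and a compactness result from the companion
paper \cite{JKT2}.

Our aim is to prove the theorem without any of these steps. We work instead with
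the inequality
\begin{equation}\label{eq:intro}
(p_1-p_2)\circ T_{p_1}\ \le\ p_1^c-p_2^c\ \le\ (p_1-p_2)\circ T_{p_2},
\end{equation}
where $p^c$ is the $c$-transform of $p$ and $T_p$ is the associated transport map.
It is immediate from the definitions, and it is strict wherever the two maps
differ. The strictness disposes of the ties caused by flat parts of $G$ and by
corners of $s^*$. Moreover, the scheme evaluates $G$ at $p^c$, so the middle term
of \eqref{eq:intro} gives the growth term a favorable sign. The outcome is an $L^1$
estimate for the density and the source together (Proposition~\ref{prop:L1}).
Beyond real analysis, we use only the existence of optimal transport plans.

Several of the ideas have close precedents. Inequality \eqref{eq:intro} is a
quantitative form of \cite[Lemma 4.1]{JKT2}. That paper proves $L^1$-contraction in
the absence of growth, and remarks that translations turn it into a $BV$ bound.
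Discrete comparison principles were obtained earlier in \cite{AKY} for power
energies. L\'eger and Sylvestre \cite{LS} derive them from submodularity for general
costs, including unbalanced ones. Jacobs \cite{J} constructs continuum solutions of
related systems, with nonsmooth energies and monotone sources, by vanishing
viscosity. The classical devices that we use, and the steps that we keep from
\cite{JKT}, are credited where they occur.

\subsection{The discrete-in-time scheme}

We recall the scheme of \cite{JKT}. Fix a bounded convex open set $\Omega$ and a
time step $\tau>0$. Let $s^*$ be the Legendre transform of $s$, and put
\[
c(x,y):=\frac{|x-y|^2}{2\tau},\qquad \bar G(z,x):=\int_0^zG(z',x)\,dz',\qquad
f(g,x):=\sup_{z\in\R}\big(\bar G(z,x)-gz\big).
\]
Thus $f(G(0,x),x)=0$ and $\partial_gf(g,x)=\{-z:G(z,x)=g\}$, which is how $f$ is
specified in \cite{JKT}. Starting from $\rho^0=\rho_0$, set
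\begin{equation}\label{eq:primal}
\begin{gathered}
(\rho^{n+1},\mu^{n+1}):=\argmin_{\rho\in L^1(\Omega),\ \mu\ll\rho^n}J(\rho,\mu,\rho^n),\\
J(\rho,\mu,\rho^n):=E(\rho)+\tau\int_\Omega\rho^nf\Big(\frac{\mu}{\rho^n},x\Big)dx
+\frac1{2\tau}W_2^2(\rho,\rho^n+\tau\mu).
\end{gathered}
\end{equation}
The last term is $+\infty$ unless its arguments are nonnegative and have equal mass.
The pressure $p_{n+1}$ is any maximizer, among Lipschitz functions on $\Omega$, of
\begin{equation}\label{eq:dual}
J^*_\Omega(p,\rho^n):=\int_\Omega\rho^n\big(q+\tau\bar G(q,y)\big)\,dy-\int_\Omega s^*(p)\,dx,
\qquad q(y):=\inf_{x\in\Omega}\big(p(x)+c(x,y)\big).
\end{equation}
In \cite{JKT} measurable competitors are allowed and the smallest $c$-concave
maximizer is chosen. This is a special case. Indeed, the $c$-concave function
$\sup_{y\in\Omega}(q(y)-c(\cdot,y))$ is Lipschitz, lies below $p$ and has the same
$q$, so the two maximal values agree.

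We extend all functions by zero outside $\Omega$, and define
\[
(\rho^\tau,\mu^\tau,p^\tau)(\cdot,t):=(\rho^{n+1},\mu^{n+1},p_{n+1})
\qquad\text{for } n\tau\le t<(n+1)\tau .
\]

\subsection{Assumptions and main results}

We keep the standing hypotheses of \cite{JKT}. The function
$s:\R\to\R\cup\{+\infty\}$ is convex, lower semicontinuous and superlinear. It is
$+\infty$ on $(-\infty,0)$ and nondecreasing on $[0,\infty)$, with $s(0)=0$ and
$s(a)/a\to0$ as $a\downarrow0$. The growth rate satisfies:
\begin{itemize}
\item[(G1)] $G(0,x)>0$ for every $x$;
\item[(G2)] $G$ is $L$-Lipschitz on $\R\times\R^d$ and nonincreasing in its first variable;
\item[(G3)] there is $b_1<\infty$ such that each $G(\cdot,x)$ has a zero in $[0,b_1]$;
\item[(G4)] $B:=\sup\{|G(z,x)|:z\ge0,\ x\in\R^d\}<\infty$.
\end{itemize}
The datum $\rho_0\ge0$ is bounded and supported in the ball $B_{R_0}$, and
$\partial s(\norm{\rho_0}_\infty)\neq\emptyset$. We set
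\[
M_0:=\max\big(b_1,\inf\partial s(\norm{\rho_0}_\infty)\big),\qquad r:=\sqrt{2M_0/B}.
\]
Throughout, $T>0$ is arbitrary, $\tau\le(2B)^{-1}$, and $\Omega$ contains
$B_{R_0+2r+BrT}$.

\begin{theorem}\label{main:1}
The scheme is well defined on $[0,T]$. The functions $\rho^\tau$, $\mu^\tau$ and
$p^\tau_+$ depend neither on $\Omega$ nor on the choice of maximizers, and
\begin{itemize}
\item[(a)] they are bounded in $L^\infty(Q)$ uniformly in $\tau$, with $p_+^\tau\le M_0$.
\end{itemize}
Every sequence $\tau\to0$ has a subsequence along which, for some
$\rho,p\in L^\infty(Q)$,
\begin{itemize}
\item[(b)] $\mu^\tau\to\rho\,G(p,x)$ in $L^1(Q)$;
\item[(c)] $\rho^\tau(\cdot,t)\to\rho(\cdot,t)$ in $L^1(\R^d)$ uniformly on $[0,T]$,
and hence $\rho^\tau\to\rho$ in $L^1(Q)$;
\item[(d)] $p^\tau_+\rightharpoonup p$ and $s^*(p^\tau)\rightharpoonup s^*(p)$ in
$L^1(Q)$, and both converge a.e.\ if $s\in C^1_{loc}([0,\infty))$.
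\end{itemize}
The limit has the following properties.
\begin{itemize}
\item[(e)] We have $\rho(\cdot,0)=\rho_0$ and $p\in\partial s(\rho)$ a.e. For all
$\phi\in C^\infty(Q)$ and $t_0\in[0,T]$,
\begin{equation}\label{eq:weak}
\int_0^{t_0}\!\!\int\rho\phi_t+s^*(p)\Delta\phi+\rho\,G(p,x)\phi\;dx\,dt
=\int(\rho\phi)(x,t_0)-\rho_0(x)\phi(x,0)\,dx .
\end{equation}
\item[(f)] If $\rho_0\in BV$, then for all $t\in[0,T]$ and $1\le i\le d$,
\[
|\partial_i\rho(\cdot,t)|(\R^d)\le e^{2Bt}\big(|\partial_i\rho_0|(\R^d)+2Lt\norm{\rho_0}_1\big).
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{JKT}, where it is also assumed that $s$ is $C^1$ or
that $G(\cdot,x)$ is affine on $[0,M_0]$, and where the convergence in (b) is weak
convergence in $L^1([0,T];W^{-1,1})$. The next statement is
\cite[Theorem 1.2]{JKT}.

\begin{theorem}\label{main:2}
Let $s=s_\infty$ and $0\le\rho_0\le1$. Then, in addition to Theorem~\ref{main:1}:
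\begin{itemize}
\item[(c$'$)] $\rho^\tau$ takes values in $[0,1]$ and is nondecreasing in time. If
$\rho_0$ is a characteristic function, then so are $\rho^\tau$ and $\rho$.
\item[(d$'$)] $p^\tau_+$ is nondecreasing in time. Along the subsequence,
$p^\tau_+\to p$ and $\nabla p^\tau_+\rightharpoonup\nabla p$ in $L^2(Q)$.
\item[(e$'$)] $p(1-\rho)=0$ a.e., and \eqref{eq:weak} holds with
$-\nabla p\cdot\nabla\phi$ in place of $s^*(p)\Delta\phi$.
\end{itemize}
\end{theorem}

On the way we recover, for the discrete solutions above, the properties listed in
\cite[Theorem 1.3]{JKT}, now with an explicit speed and modulus.

\begin{theorem}\label{main:3}
The following hold for $0\le t\le T$.
\begin{itemize}
\item[(a)] Ordered initial data produce ordered $\rho^\tau$ and ordered $p^\tau_+$.
\item[(b)] At time $t$, the functions $\rho^\tau,\mu^\tau,p^\tau_+$ have compact
support in $B_{R_0+2r+Brt}$.
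\item[(c)] There is $C$, independent of $\tau$, $t$ and $h\in\R^d$, such that
\[
\norm{\rho^\tau(\cdot+h,t)-\rho^\tau(\cdot,t)}_1\le C\big(\norm{\rho_0(\cdot+h)-\rho_0}_1+|h|\big).
\]
\end{itemize}
\end{theorem}

We do not revisit the uniqueness results for $(P)$ or the refined barriers of
\cite{JKT}, which play no part in the convergence theorems.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} proves \eqref{eq:intro}. Section~\ref{sec:dual} solves one
step of the scheme on all of $\R^d$ and identifies the result with
\eqref{eq:primal}--\eqref{eq:dual}. Section~\ref{sec:comparison} derives the
comparison principle and the $L^1$ estimate. These give bounded supports in
Section~\ref{sec:speed} and equicontinuity in Section~\ref{sec:equi}. The limit
$\tau\to0$ is taken in Section~\ref{sec:limit}.

\section{Preliminary Results}\label{sec:prelim}

The function $s^*$ is finite, convex and nondecreasing, and it vanishes on
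$(-\infty,0]$. Write $\partial s^*(z)=[\beta_-(z),\beta(z)]$, so that
$\beta(z)\le\beta_-(z')$ for $z<z'$. The relations $a\in\partial s^*(z)$,
$z\in\partial s(a)$ and $az=s(a)+s^*(z)$ are equivalent. Since
$\partial s(0)=(-\infty,0]$, whenever they hold we have
\begin{equation}\label{eq:signs}
z>0\ \Longrightarrow\ a>0\ \Longrightarrow\ z\ge0 .
\end{equation}
Since $\partial s(\norm{\rho_0}_\infty)$ has an element not exceeding $M_0$, we also
have $\rho_0\le\beta(M_0)$.

Lipschitz functions are differentiable a.e., and two of them have the same gradient
a.e.\ on the set where they agree \cite{EG}. We use the Riesz--Kolmogorov theorem in
this form: a bounded sequence $u_j$ in $L^1(\R^m)$, supported in a fixed ball, is
precompact if
$\lim_{\e\to0}\limsup_j\sup_{|h|\le\e}\norm{u_j(\cdot+h)-u_j}_1=0$.

Let $\Lip_c$ be the space of compactly supported Lipschitz functions on $\R^d$. For
$p\in\Lip_c$ put
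\begin{equation}\label{eq:ctransform}
p^c(y):=\min_{x\in\R^d}\big(p(x)+c(x,y)\big)\le p(y).
\end{equation}
Parts (a) and (c) of the next lemma are classical; see \cite{G}.

\begin{lemma}\label{lem:c}
Let $p,p_1,p_2,\varphi\in\Lip_c$. The following hold for a.e.\ $y$.
\begin{itemize}
\item[(a)] The minimum in \eqref{eq:ctransform} is attained at exactly one point $T_p(y)$.
\item[(b)] With $w=p_1-p_2$,
\begin{equation}\label{eq:key}
w(T_{p_1}(y))\le p_1^c(y)-p_2^c(y)\le w(T_{p_2}(y)),
\end{equation}
and both inequalities are strict unless $T_{p_1}(y)=T_{p_2}(y)$.
\item[(c)] As $t\downarrow0$, the quotient $\big((p+t\varphi)^c(y)-p^c(y)\big)/t$
tends to $\varphi(T_p(y))$, and it is bounded by $\norm\varphi_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $p^c=\min_v\big(p(\cdot+v)+|v|^2/2\tau\big)$ is Lipschitz. Suppose
it is differentiable at $y$, and let $x$ be a minimizer. Then $c(x,\cdot)-p^c$ has a
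minimum at $y$, so $x=y-\tau\nabla p^c(y)$.

(b) Take $x=T_{p_1}(y)$. Then $p_2^c(y)\le p_2(x)+c(x,y)=p_1^c(y)-w(x)$, with
equality only if $x=T_{p_2}(y)$. Exchange the indices for the other inequality.

(c) Let $x_t$ minimize $p+t\varphi+c(\cdot,y)$. As in (b), the quotient lies between
$\varphi(x_t)$ and $\varphi(T_p(y))$. The points $x_t$ stay bounded and their limit
points minimize $p+c(\cdot,y)$, so $x_t\to T_p(y)$.
\end{proof}

\section{The Primal and Dual Problems}\label{sec:dual}

We pose one step of the scheme on $\R^d$, where translations are available, through
its optimality conditions. Let $\cD$ be the set of compactly supported densities
with $0\le\rho\le\beta(M_0)$, and let $\cP:=\{p\in\Lip_c:p\ge0\}$. To $\rho\in\cD$
and $p\in\cP$ we associate
\begin{equation}\label{eq:step}
q:=p^c,\qquad \mu:=\rho\,G(q,\cdot),\qquad \nu:=\rho+\tau\mu,\qquad \rho':=(T_p)_\#\nu .
\end{equation}
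Since $q\ge0$, we have $|\mu|\le B\rho$ and $\rho/2\le\nu\le(1+\tau B)\rho$.

\begin{definition}
The function $p\in\cP$ is a \emph{solution} for $\rho$ if $\rho'$ is absolutely
continuous and $\rho'\in\partial s^*(p)$ a.e. It is a \emph{supersolution} for
$\rho$ if $\rho'$ is absolutely continuous and $\rho'\le\beta(p)$ a.e.
\end{definition}

If $p$ is a solution, then $T_p(y)$ avoids any given null set for $\nu$-a.e.\ $y$.
We may therefore differentiate at the minimum in \eqref{eq:ctransform} to get
\begin{equation}\label{eq:inverse}
y=T_p(y)+\tau\nabla p(T_p(y))\qquad\text{for $\nu$-a.e.\ }y .
\end{equation}
On $Z=\{p=0\}$ we have $T_p(y)=y$ and $q=0$. Also $\nabla p=0$ a.e.\ on $Z$, so by
\eqref{eq:inverse} no mass enters $Z$ from outside. Hence
\begin{equation}\label{eq:zero}
\rho'=\rho\,\big(1+\tau G(0,\cdot)\big)\qquad\text{a.e.\ on }\{p=0\}.
\end{equation}

\subsection{Existence and uniform bounds}

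As in \cite{JKT}, we find a solution by maximizing the dual functional. A truncation
supplies coercivity and the $L^\infty$ bounds at the same time.

\begin{prop}\label{prop:exist}
Every $\rho\in\cD$ has a solution $p$ with $p\le M_0$ and $\rho'\in\cD$.
\end{prop}

\begin{proof}
Put $H(z,y):=z+\tau\bar G(z,y)$. This function increases in $z\in\R$, with slope at
most $1$ for $z\ge M_0$. We maximize
\[
I(p):=\int\rho\,H(p^c,y)\,dy-\int s^*(p)\,dx
\]
over $\Lip_c$. None of the following three successive replacements decreases $I$.

First replace $p$ by $p_+$. This raises $p^c$ and does not change $s^*(p)$.

Next replace $p$ by $\min(p,M_0)$, whose transform is $\min(p^c,M_0)$. The first
integral falls by at most $\int\rho\,(p^c-M_0)_+\le\beta(M_0)\int(p-M_0)_+$. The
second integral falls by at least $\beta(M_0)\int(p-M_0)_+$.

Finally, fix a closed ball $K\supset\spt\rho$ and replace $p$ by
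$\tilde p:=\max_{y\in K}\big(p^c(y)-c(\cdot,y)\big)_+$. Then $\tilde p\le p$
everywhere, and $\tilde p^{\,c}\ge p^c$ on $K$.

The functions so obtained take values in $[0,M_0]$, are
$\sqrt{2M_0/\tau}$-Lipschitz, and vanish outside $K+B_{\sqrt{2\tau M_0}}$. By
Arzel\`a--Ascoli, $I$ has a maximizer $p$ with $0\le p\le M_0$.

Let $\varphi\in\cP$. Differentiating $I(p\pm t\varphi)\le I(p)$ at $t=0^+$ with
Lemma~\ref{lem:c}(c) gives
\[
\int\beta_-(p)\varphi\,dx\le\int\varphi(T_p)\,\nu\,dy\le\int\beta(p)\varphi\,dx .
\]
So $\rho'$ has a density with $\beta_-(p)\le\rho'\le\beta(p)\le\beta(M_0)$. Its
support is compact because $c(T_p(y),y)\le M_0$.
\end{proof}

\subsection{Equivalence with the scheme}

\begin{prop}\label{prop:equiv}
Let $p$ be a solution for $\rho\in\cD$, and let $\Omega$ contain the supports of
$\rho$, $\rho'$ and $p$. Then $(\rho',\mu)$ is the only minimizer of
$J(\cdot,\cdot,\rho)$, and $p$ maximizes $J^*_\Omega(\cdot,\rho)$. Every Lipschitz
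maximizer $\tilde p$ satisfies $\tilde p_+=p$.
\end{prop}

\begin{proof}
Take a primal competitor $(\tilde\rho,\tilde\mu)$ with $\tilde\mu=g\rho$, and a
transport plan $\gamma$ with marginals $\tilde\rho$ and $\rho+\tau\tilde\mu$. Take a
Lipschitz function $\tilde p$ on $\Omega$, with transform $\tilde q$ as in
\eqref{eq:dual}. Then
\begin{align*}
J(\tilde\rho,\tilde\mu,\rho)-J^*_\Omega(\tilde p,\rho)\le{}
&\int_\Omega\big[s(\tilde\rho)+s^*(\tilde p)-\tilde\rho\tilde p\big]\,dx
+\int\big[\tilde p(x)+c(x,y)-\tilde q(y)\big]\,d\gamma\\
&+\tau\int_\Omega\big[f(g,y)+g\tilde q-\bar G(\tilde q,y)\big]\rho\,dy,
\end{align*}
with equality when $\gamma$ is optimal. The three brackets are nonnegative, so
$J\ge J^*_\Omega$. The first bracket vanishes exactly when
$\tilde\rho\in\partial s^*(\tilde p)$, and the third exactly when
$g=G(\tilde q,y)$.

For $\tilde p=p$ we have $\tilde q=q$ at $\rho$-a.e.\ $y$, because
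$T_p(y)\in\Omega$. Hence all three integrals vanish for $(\rho',\mu,p)$ and
$\gamma=(T_p,\mathrm{id})_\#\nu$. So these are all optimal, and the three integrals
must vanish for any other optimizers.

Pair an arbitrary minimizer with $p$. The third bracket gives $\tilde\mu=\mu$. The
second gives $x=T_p(y)$ for $\gamma$-a.e.\ $(x,y)$, so $\tilde\rho=\rho'$.

Now pair an arbitrary maximizer $\tilde p$ with $(\rho',\mu)$. Then
$\rho'\in\partial s^*(\tilde p)$ a.e., and $T_p(y)$ minimizes $\tilde p+c(\cdot,y)$
for $\nu$-a.e.\ $y$. By \eqref{eq:signs} and \eqref{eq:inverse}, a.e.\ on
$\{\rho'>0\}$ we have $\tilde p_+=\tilde p$ and $\nabla\tilde p=\nabla p$, while
a.e.\ on $\{\rho'=0\}$ we have $\tilde p_+=p=0$. Thus $\tilde p_+-p$ has zero
gradient a.e.\ and vanishes near $\partial\Omega$, so it is zero.
\end{proof}

\section{Comparison Principles}\label{sec:comparison}

We now integrate \eqref{eq:key} twice, first after taking positive parts and then
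after taking signs. Given $\rho_i\in\cD$ and $p_i\in\cP$ for $i=1,2$, define
$q_i,\mu_i,\nu_i,\rho_i'$ by \eqref{eq:step}, and write $T_i=T_{p_i}$ and
$w=p_1-p_2$. The monotonicity of $G$ shows that
\begin{equation}\label{eq:nu}
\text{if }\rho_1\le\rho_2,\text{ then }\nu_1\le\nu_2\text{ on }\{q_1\ge q_2\}.
\end{equation}

\begin{prop}\label{prop:comp}
Let $\rho_1\le\rho_2$. If $p_1$ is a solution for $\rho_1$ and $p_2$ is a
supersolution for $\rho_2$, then $p_1\le p_2$. In particular, solutions are unique.
\end{prop}

\begin{proof}
On $\{w>0\}$ we have $\rho_2'\le\beta(p_2)\le\beta_-(p_1)\le\rho_1'$. Together with
\eqref{eq:key} and \eqref{eq:nu}, this gives
\begin{align*}
\int w_+\rho_1'=\int w_+(T_1)\,\nu_1&\le\int(q_1-q_2)_+\nu_1\le\int(q_1-q_2)_+\nu_2\\
&\le\int w_+(T_2)\,\nu_2=\int w_+\rho_2'\le\int w_+\rho_1' .
\end{align*}
So the first inequality is an equality. By the strictness in \eqref{eq:key}, for
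$\nu_1$-a.e.\ $y$ with $w(T_1(y))>0$, the point $x=T_1(y)$ minimizes both functions
$p_i+c(\cdot,y)$. If both are differentiable at $x$, then $\nabla w(x)=0$. Hence
$\nabla w=0$ at $\rho_1'$-a.e.\ point of $\{w>0\}$. On this set $p_1>0$, so
$\rho_1'>0$ a.e.\ by \eqref{eq:signs}. Therefore $\nabla w_+=0$ a.e.\ in $\R^d$.
Since $w_+$ has compact support, it vanishes.
\end{proof}

The next estimate extends the contraction principle of \cite{JKT2} to the scheme
with growth. As in the $L^1$ theory of semilinear elliptic equations \cite{BS}, the
monotone term can be kept on the left-hand side.

\begin{prop}\label{prop:L1}
For $i=1,2$, let $p_i$ be the solution for $\rho_i\in\cD$ with a growth rate $G_i$,
where $G_1$ and $G_2$ satisfy {\rm(G1)--(G4)} with the same constants. Then
\begin{equation}\label{eq:L1}
\norm{\rho_1'-\rho_2'}_1+\tau\norm{\mu_1-\mu_2}_1
\le(1+2\tau B)\norm{\rho_1-\rho_2}_1+2\tau\norm{G_1-G_2}_\infty\norm{\rho_2}_1 .
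\end{equation}
If $G_1=G_2$ and $\rho_1\le\rho_2$, then $\rho_1'\le\rho_2'$.
\end{prop}

\begin{proof}
Fix Borel representatives of the densities, and define
\[
\theta:=\begin{cases}\sgn w&\text{where }w\ne0,\\ \sgn(\rho_1'-\rho_2')&\text{where }w=0,\end{cases}
\qquad
\eta:=\begin{cases}\sgn(q_1-q_2)&\text{where }T_1\ne T_2,\\ \theta(T_1)&\text{where }T_1=T_2.\end{cases}
\]
Since $\partial s^*$ is monotone, $\theta\,(\rho_1'-\rho_2')=|\rho_1'-\rho_2'|$ a.e.
We claim that, almost everywhere,
\[
\theta(T_1)\le\eta\le\theta(T_2),\qquad\text{and}\qquad
\eta=\sgn(q_1-q_2)\ \text{ where }q_1\ne q_2 .
\]
Where $T_1=T_2$, this holds because $q_1-q_2=w(T_1)$. Elsewhere
$w(T_1)<q_1-q_2<w(T_2)$. So $\theta(T_2)=1$ if $q_1\ge q_2$, and $\theta(T_1)=-1$ if
$q_1\le q_2$, which proves the claim. Consequently
\begin{equation}\label{eq:kato}
\norm{\rho_1'-\rho_2'}_1=\int\theta(T_1)\,\nu_1-\int\theta(T_2)\,\nu_2\le\int\eta\,(\nu_1-\nu_2).
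\end{equation}
Split $\mu_1-\mu_2=u+v$, where
\[
u:=\rho_1\big(G_1(q_1,\cdot)-G_1(q_2,\cdot)\big),\qquad
v:=\rho_1G_1(q_2,\cdot)-\rho_2G_2(q_2,\cdot).
\]
As $G_1$ is nonincreasing, $\eta u=-|u|$. Therefore
\[
\eta\,(\nu_1-\nu_2)\le|\rho_1-\rho_2|+\tau(|v|-|u|)
\le|\rho_1-\rho_2|+2\tau|v|-\tau|\mu_1-\mu_2| .
\]
Since $|v|\le B|\rho_1-\rho_2|+\norm{G_1-G_2}_\infty\rho_2$, we obtain \eqref{eq:L1}.

For the last assertion, add the identity $\int(\rho_1'-\rho_2')=\int(\nu_1-\nu_2)$
to \eqref{eq:kato}. This gives
$2\int(\rho_1'-\rho_2')_+\le\int(1+\eta)(\nu_1-\nu_2)$. The right side is
nonpositive by \eqref{eq:nu}, because $1+\eta=0$ on $\{q_1<q_2\}$.
\end{proof}

\section{Finite-speed Propagation}\label{sec:speed}

Quadratic barriers for the pressure are familiar from the continuum problem (see
\cite{PQV}). A flat-topped one works for the scheme, for every $s$. For $R>0$ let
\[
P_R(x):=\frac B2\Big(r^2-(|x|-R)_+^2\Big)_+,\qquad
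\sigma_R:=\beta(P_R)\,\mathbf 1_{B_{R+r}} .
\]
Note that $P_R=M_0$ on $B_R$ and $P_R=0$ outside $B_{R+r}$.

\begin{prop}\label{prop:barrier}
Let $0\le\rho\le\sigma_R$, let $p$ be the solution for $\rho$, and put
$R':=R+\tau Br$. Then $p\le P_{R'}$ and $\rho'\le\sigma_{R'}$.
\end{prop}

\begin{proof}
We show that $P:=P_{R'}$ is a supersolution for $\rho$. The identity
\[
|x|^2-(|x|-R')_+^2=\max_{|\xi|\le R'}\big(2\xi\cdot x-|\xi|^2\big)
\]
shows that $P+\frac B2|x|^2$ is convex. Hence $P+c(\cdot,y)$ is strictly convex, and
a critical point of it is its minimizer. The map
\[
S(x):=x+\tau\nabla P(x)=x-\tau B\,(|x|-R')_+\frac{x}{|x|}
\]
is a bi-Lipschitz bijection from $B_{R'+r}$ onto $B_{R+r}$, and by the preceding
remark its inverse is $T_P$. Since $\rho$ vanishes outside $B_{R+r}$, the
pushforward in \eqref{eq:step} for the pair $(\rho,P)$ has density
\[
\rho(S)\cdot\big(1+\tau G(P^c(S),S)\big)\det DS
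\]
on $B_{R'+r}$, and zero elsewhere.

Since $|S(x)|-R\ge|x|-R'$, we have $\rho(S)\le\beta(P_R(S))\le\beta(P)$. The
remaining factor is at most $1$. Indeed, on $B_{R'}$ we have $S=\mathrm{id}$ and
$P^c=M_0\ge b_1$, so that $G\le0$. Outside $B_{R'}$,
\[
\det DS=(1-\tau B)\big(|S|/|x|\big)^{d-1}\le1-\tau B,
\qquad\text{while}\qquad 1+\tau G\le1+\tau B .
\]
So $P$ is a supersolution, and $p\le P$ by Proposition~\ref{prop:comp}. Then
$\rho'\le\beta(p)\le\beta(P)$, and $\rho'=0$ outside $B_{R'+r}$ by \eqref{eq:zero}.
\end{proof}

Starting from $\rho^0=\rho_0\in\cD$, let $p_{n+1}$ be the solution for $\rho^n$, and
let $\mu^{n+1}$ and $\rho^{n+1}$ be the corresponding $\mu$ and $\rho'$. By
Proposition~\ref{prop:exist} these exist for all $n$, and
\[
0\le p_n\le M_0,\qquad \rho^n\le\beta(M_0),\qquad |\mu^{n+1}|\le B\rho^n,\qquad
\norm{\rho^n}_1\le(1+\tau B)^n\norm{\rho_0}_1 .
\]
As $\rho_0\le\sigma_{R_0}$, Proposition~\ref{prop:barrier} shows that
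$\rho^n,\mu^n,p_n$ vanish outside $B_{R_0+r+n\tau Br}$. For $n\tau\le t+\tau$ this
radius is at most $R_0+\frac32r+Brt$. By Proposition~\ref{prop:equiv}, up to time
$T$ these are the iterates of \eqref{eq:primal}--\eqref{eq:dual}, with the pressure
replaced by its positive part.

This proves Theorem~\ref{main:3}(b), and Theorem~\ref{main:1} through part (a).
Theorem~\ref{main:3}(a) follows by iterating Propositions~\ref{prop:comp}
and~\ref{prop:L1}, with the larger of the two values of $M_0$. From now on we use
the sequence just constructed, for all $t\ge0$, and so write $p^\tau$ for
$p^\tau_+$. This does not affect $s^*(p^\tau)$.

\section{Equicontinuity for the Densities and the Sources}\label{sec:equi}

Let $N:=\lceil(T+1)/\tau\rceil$. Constants $C$ depend only on $d,s,G,\rho_0$ and $T$.

\subsection{Energy dissipation and consistency}

One computation bounds both the dissipation and the error made by evaluating $G$ at
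$p^c$ rather than at $p$.

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
\sum_{n=0}^{N-1}\Big(\tau\int\rho^{n+1}|\nabla p_{n+1}|^2\,dx
+\norm{\mu^{n+1}-\rho^nG(p_{n+1},\cdot)}_1\Big)\le C .
\end{equation}
Moreover, if $k\le N$ and $\varphi_0,\dots,\varphi_{k-1}\in C^2(\R^d)$ satisfy
$\norm{D^2\varphi_n}_\infty\le\Lambda$, then
\begin{equation}\label{eq:consistency}
\Big|\sum_{n=0}^{k-1}\int(\rho^{n+1}-\rho^n)\varphi_n
-\tau\big(s^*(p_{n+1})\Delta\varphi_n+\mu^{n+1}\varphi_n\big)\,dx\Big|\le C\tau\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Consider one step, in the notation \eqref{eq:step}. By \eqref{eq:inverse},
$\int q\nu=\int(p+\frac\tau2|\nabla p|^2)\rho'$. Since $p\in\partial s(\rho')$, it
follows that
\[
\frac\tau2\int\rho'|\nabla p|^2+\int(p-q)\nu=\int p\,(\nu-\rho')
\le E(\rho)-E(\rho')+\tau M_0B\norm\rho_1 .
\]
Also $|\mu-\rho\,G(p,\cdot)|\le2L(p-q)\nu$, because $q\le p$ and $\rho\le2\nu$.
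Summing over the steps gives \eqref{eq:energy}, since $E\ge0$ and
$E(\rho_0)<\infty$.

For a.e.\ $x$ we have $\rho'(x)\in\partial s^*(p(x))$, so the Lipschitz function
$s^*(p(\cdot))-\rho'(x)p(\cdot)$ has a minimum at $x$. Hence
$\nabla s^*(p)=\rho'\nabla p$ a.e. By \eqref{eq:inverse} and Taylor's formula,
\[
\int(\rho+\tau\mu)\varphi=\int\rho'\,\varphi(x+\tau\nabla p)
=\int\rho'\varphi-\tau\int s^*(p)\Delta\varphi+\mathcal E,
\]
where $|\mathcal E|\le\frac{\tau^2}2\norm{D^2\varphi}_\infty\int\rho'|\nabla p|^2$.
Summing and using \eqref{eq:energy} gives \eqref{eq:consistency}.
\end{proof}

\subsection{Translations in space and time}

For $h\in\R^d$ and an integer $k\ge0$, the sequence $\rho^{n+k}(\cdot+h)$ is
generated by the growth rate $G(\cdot,\cdot+h)$, which is within $L|h|$ of $G$. Put
\[
D_n:=\norm{\rho^{n+k}(\cdot+h)-\rho^n}_1+\tau\sum_{j=1}^n\norm{\mu^{j+k}(\cdot+h)-\mu^j}_1 .
\]
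Then \eqref{eq:L1} gives
$D_{n+1}\le(1+2\tau B)D_n+2\tau L|h|(1+\tau B)^n\norm{\rho_0}_1$, and so
\begin{equation}\label{eq:shift}
D_n\le e^{2Bn\tau}\Big(\norm{\rho^k(\cdot+h)-\rho_0}_1+2Ln\tau|h|\,\norm{\rho_0}_1\Big).
\end{equation}
The case $k=0$ proves Theorem~\ref{main:3}(c). To treat $k>0$ we use Kruzhkov's
device \cite{K} of trading a modulus in space for one in time. Let
\[
\omega(\e):=\e+\sup_{|h|\le\e}\norm{\rho_0(\cdot+h)-\rho_0}_1,
\]
which tends to zero with $\e$.

\begin{prop}\label{prop:equi}
If $|h|\le\e\le1$, $\delta\ge0$ and $\delta+\tau\le\e^3$, then
\[
\sup_{0\le t\le T}\norm{\rho^\tau(\cdot+h,t+\delta)-\rho^\tau(\cdot,t)}_1
+\int_0^T\norm{\mu^\tau(\cdot+h,t+\delta)-\mu^\tau(\cdot,t)}_1\,dt\le C\omega(\e).
\]
\end{prop}

\begin{proof}
A time shift by $\delta$ changes the index by $k=\lfloor\delta/\tau\rfloor$ or
$k=\lfloor\delta/\tau\rfloor+1$, and in both cases $k\tau\le\e^3$. By
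\eqref{eq:shift}, it suffices to show that $\norm{\rho^k-\rho_0}_1\le C\omega(\e)$
for such $k$.

Let $\zeta_\e$ be a standard even mollifier supported in $B_\e$, and let $|g|\le1$.
Apply \eqref{eq:consistency} with every $\varphi_n$ equal to $\zeta_\e*g$, so that
$\Lambda=C\e^{-2}$. The functions $s^*(p_n)$ and $\mu^n$ are bounded in $L^1$ for
$n\le N$. Taking the supremum over $g$, we find
\[
\norm{\zeta_\e*(\rho^k-\rho_0)}_1\le C(k\tau+\tau)\e^{-2}\le C\e .
\]
By the purely spatial case of \eqref{eq:shift}, mollification moves each of
$\rho^k$ and $\rho_0$ by at most $C\omega(\e)$ in $L^1$. The claim follows.
\end{proof}

\section{Continuum Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{main:1}]
It remains to prove (b)--(f).

\emph{Compactness.} On $Q$, the functions $\rho^\tau,\mu^\tau,p^\tau$ are uniformly
bounded and vanish outside a fixed compact set. Extending them by zero outside $Q$
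adds only $O(\delta)$ to the $L^1(\R^{d+1})$ norms of the differences in
Proposition~\ref{prop:equi}. By the Riesz--Kolmogorov theorem, along a subsequence,
\[
\rho^\tau\to\rho\ \text{ and }\ \mu^\tau\to\mu\ \text{ in $L^1(Q)$ and a.e.},
\qquad p^\tau\rightharpoonup p\ \text{ weakly-$*$ in }L^\infty(Q).
\]
In particular $\rho^\tau(\cdot,t)$ converges in $L^1(\R^d)$ for a dense set of
times. By Proposition~\ref{prop:equi} it then converges uniformly on $[0,T]$, to a
representative $\rho\in C([0,T];L^1(\R^d))$. This is (c).

\emph{The pressure.} Here we argue by duality, as in \cite{JKT}. The function $s$ is
finite, hence continuous, on $[0,\beta(M_0)]$. So, weakly in $L^1(Q)$,
\[
s^*(p^\tau)=\rho^\tau p^\tau-s(\rho^\tau)\rightharpoonup\rho p-s(\rho).
\]
The limit is at most $s^*(p)$ by Young's inequality. It is at least $s^*(p)$ because
$s^*(p^\tau)\ge s^*(p)+\beta(p)(p^\tau-p)$. Hence
$s^*(p^\tau)\rightharpoonup s^*(p)$ and $p\in\partial s(\rho)$ a.e. If $s$ is $C^1$,
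then $p^\tau=s'(\rho^\tau)$ converges a.e., and so does $s^*(p^\tau)$. This is (d).

\emph{The source.} Set $\rho^\tau=\rho_0$ for $t<0$. By \eqref{eq:energy},
\[
\norm{\mu^\tau-\rho^\tau(\cdot,\cdot-\tau)\,G(p^\tau,x)}_{L^1(Q)}\le C\tau .
\]
Since $\rho^\tau(\cdot,\cdot-\tau)\to\rho$ in $L^1(Q)$, we get
$\rho\,G(p^\tau,x)\to\mu$ in $L^1(Q)$. We identify $\mu$ by Minty's argument
\cite{M}. For each rational $z$,
\[
\big(\rho\,G(p^\tau,x)-\rho\,G(z,x)\big)(p^\tau-z)\le0 .
\]
The first factor converges in $L^1$ and the second weakly-$*$ in $L^\infty$. Thus,
at a.e.\ point of $Q$, we have $(\mu-\rho\,G(z,x))(p-z)\le0$ for all rational $z$.
Letting $z$ tend to $p(x,t)$ from each side gives $\mu=\rho\,G(p,x)$. This is (b).

\emph{The equation.} By Theorem~\ref{main:3}(b) we may assume that $\phi$ has
compact support in $x$. Let $\varphi_n=\phi(\cdot,n\tau)$ and
$k=\lfloor t_0/\tau\rfloor+1$. Since $\rho^\tau$ jumps by $\rho^{n+1}-\rho^n$ at
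time $n\tau$,
\[
\sum_{n=0}^{k-1}\int(\rho^{n+1}-\rho^n)\varphi_n\,dx
=\int(\rho^\tau\phi)(x,t_0)-\rho_0(x)\phi(x,0)\,dx-\int_0^{t_0}\!\!\int\rho^\tau\phi_t\,dx\,dt .
\]
By \eqref{eq:consistency}, the left side equals
$\int_0^{t_0}\!\int s^*(p^\tau)\Delta\phi+\mu^\tau\phi\,dx\,dt+O(\tau)$. Now (b), (c)
and (d) give \eqref{eq:weak}, and the case $t_0=0$ gives $\rho(\cdot,0)=\rho_0$.
This is (e).

\emph{The $BV$ bound.} Letting $\tau\to0$ in \eqref{eq:shift} with $k=0$, we find
\[
\norm{\rho(\cdot+h,t)-\rho(\cdot,t)}_1
\le e^{2Bt}\big(\norm{\rho_0(\cdot+h)-\rho_0}_1+2Lt|h|\,\norm{\rho_0}_1\big).
\]
Take $h$ along the $i$-th axis, divide by $|h|$, and let $h\to0$ to get (f).
\end{proof}

For $s_\infty$, strong convergence of the pressure comes from monotonicity in time,
as in \cite{PQV,JKT}.

\begin{proof}[Proof of Theorem~\ref{main:2}]
Here $s^*(z)=z_+$. Hence $\rho^n\le1$, and $\rho^{n+1}=1$ a.e.\ on $\{p_{n+1}>0\}$.
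On the complement, $\rho^{n+1}=\rho^n(1+\tau G(0,\cdot))$ by \eqref{eq:zero}. It
follows that $\rho^n\le\rho^{n+1}\le1$, and that $\rho^{n+1}\in\{0,1\}$ wherever
$\rho^n\in\{0,1\}$. With Theorem~\ref{main:1}(c), this gives (c$'$).

Since $\rho^{n-1}\le\rho^n$, Proposition~\ref{prop:comp} gives $p_n\le p_{n+1}$. So
the measure $\partial_tp^\tau$ on $\R^d\times(0,T)$ has total variation at most
$\int p^\tau(x,T)\,dx\le C$. Also, by \eqref{eq:energy},
\[
\int_Q|\nabla p^\tau|^2=\int_Q\rho^\tau|\nabla p^\tau|^2\le C .
\]
Thus $p^\tau$ is bounded in $BV$, hence precompact in $L^1(Q)$. It is uniformly
bounded and converges weakly to $p$, so $p^\tau\to p$ in $L^2(Q)$. The gradient
bound then gives $\nabla p^\tau\rightharpoonup\nabla p$ in $L^2(Q)$. This is
(d$'$).

Finally, $0\le p\in\partial s_\infty(\rho)$ implies $p(1-\rho)=0$. Since
$s^*(p)=p\in L^2([0,T];H^1(\R^d))$, an integration by parts in \eqref{eq:weak} gives
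(e$'$).
\end{proof}

\end{document}
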